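# Correlation Lengths in the One-Dimensional Forest-Fire Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The correlation functions of the one-dimensional forest-fire model are analysed rigorously for small lightning rate $f$. Simulations by Honecker and Peschel had indicated that the tree correlation function has a length scale of its own, with exponent $5/6$. It is proved that in every translation invariant stationary state this function is, to leading order and uniformly in the distance, an explicit linear transform of the correlation function within a cluster. In the scaling limit both decay on the same length, which lies between $1.1$ and $2$ times $1/(f\ln(1/f))$. The exponent is therefore $1$, and the amplitude vanishes only logarithmically. Finally, the correlations of an initially uncorrelated state are shown to decay exponentially outside a region that grows linearly in time.

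## 1. Introduction

Slowly driven systems which relax through avalanches can come close to a critical point without being tuned to it [1]. A standard example is the forest-fire model [2,3]. Trees grow on empty sites at rate $p$, while lightning strikes each site at rate $f$ and removes the cluster of trees found there. We set $p=1$, so that the critical point is $f\to0$. As for an equilibrium transition, a basic question is whether one diverging length controls all correlations near this point.

In one dimension much is known about the clusters. Drossel, Clar and Schwabl [4] derived a power law for their sizes and argued that it is cut off at $s\ln s\sim1/f$. The relevant time and length scales are

$$\tau=\ln(1+1/f),\qquad \ell=\frac1{f\tau}.\tag{1.1}$$

Van den Berg and Járai [5] proved that the density of empty sites is of order $1/\tau$. Brouwer and Pennanen [6] constructed a stationary state and proved the power law for sizes up to order $\ell^{1/3}$. Bressaud and Fournier [7] obtained a limit process on the scales (1.1). For $f\to0$ at fixed $t/\tau$ they also gave exponential bounds, with unspecified rates, for large clusters and for the range of dependence. Uniqueness and mixing of the stationary state are known for $f=1$ [8], but that method fails for small $f$ [9].

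Less is known about the ordinary two-point function. Let $T_x=1$ if site $x$ carries a tree and $T_x=0$ otherwise, and let $\rho=\langle T_x\rangle$. Honecker and Peschel [10] compared the two functions

$$C(y)=\langle T_0T_y\rangle-\rho^2,\qquad K(y)=\langle T_0T_1\cdots T_y\rangle.\tag{1.2}$$

Their simulations gave $C(y)\approx ae^{-y/\xi}$ with $\xi\sim f^{-\nu_T}$ and $a\sim f^{\mu}$, where $\nu_T=0.8336\pm0.0036$ and $\mu=0.1031\pm0.0022$. For the decay length of $K$ they found $f\xi_c\ln\xi_c=0.95\pm0.06$. They concluded that $C$ and $K$ appear to be unrelated and that the model has two length scales, a picture which they later carried over to two dimensions [11]. To our knowledge the exponents $\nu_T$ and $\mu$ have not been determined analytically.

Here we determine them by proving three estimates. Throughout, $A$ and $c$ are positive constants which may change from line to line but do not depend on $f$, on distances and times, or on the stationary state.

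1) In every translation invariant stationary state, $C$ is fixed to leading order by $K$. With

$$F(y)=f\Big[(y+1)K(y)+2\sum_{z>y}K(z)\Big],\tag{1.3}$$

which is of order $1/\tau$ for $y$ of order $\ell$, one has

$$\big|C(y)-\tfrac12F(y)\big|\le A/\tau^2\qquad\text{for all }y\ge1.\tag{1.4}$$

2) In every such state, if $f$ is sufficiently small,

$$c\,e^{-y/(1.1\,\ell)}\le K(y)\le A\,e^{-y/(2\ell)}\qquad\text{for all }y\ge0.\tag{1.5}$$

3) Suppose that the sites are initially independent, each being empty with probability at least $\sqrt f/2$. Then for each $\alpha<1/2$ the covariance $C_t(y)$ of $T_0$ and $T_y$ at time $t$ obeys

$$|C_t(y)|\le\exp\big(A_\alpha(1+t/\tau)-\alpha y/\ell\big)\qquad\text{for all }t\ge0,\ y\ge1.\tag{1.6}$$

It follows from 1) and 2) that the fit used in [10] yields, up to bounded factors,

$$\xi\asymp\frac1{f\ln(1/f)},\qquad a\asymp\frac1{\ln(1/f)}.\tag{1.7}$$

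Thus $\nu_T=1$ and $\mu=0$, and the scaling limits of $C$ and $K$ have exactly the same decay length. Eq. (1.4) describes $C$ over a number of correlation lengths which diverges as $f\to0$. We do not prove that its error term decays with $y$, and we do not need uniqueness of the stationary state.

## 2. Upper bound for the cluster correlations

This section defines the model and proves the upper bound in (1.5). The idea is to keep track only of the number of empty sites in an interval. The simplified models of [4,10] are built on the same variable. Here it enters an inequality for the full dynamics.

We use continuous time, as in section 3 of [10], on the infinite chain, with $0<f\le1$. Each site receives growth marks at rate $1$ and lightning marks at rate $f$ from independent Poisson processes. A growth mark makes the site occupied, and a lightning mark on a tree empties its cluster at once. Configurations have infinitely many empty sites in both directions. Those which receive no growth mark up to a given time cut the chain into finite pieces, so the dynamics is well defined. By a stationary state we always mean a translation invariant one. Such states exist [6].

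Write $E_x=1-T_x$ and $\varepsilon=1-\rho$, and let $T_Y$ and $E_Y$ denote products over a set $Y$ of sites. Let $S_x$ be the size of the cluster containing $x$, with $S_x=0$ if $x$ is empty. The site $x$ burns at rate $fS_x$. Since it needs a growth mark between two fires, $\langle S_x\rangle$ is finite in a stationary state. Hence $\langle\mathcal L\phi\rangle=0$ for every function $\phi$ of finitely many sites, where $\mathcal L$ is the generator.

The function (1.3) is the rate of fires which burn both $0$ and $y$. Indeed, if $n(s)$ is the number of clusters of size $s$ per site, then $K(y)=\sum_{s>y}(s-y)n(s)$ and

$$F(y)=f\langle S_0T_0\cdots T_y\rangle=f\sum_{s>y}s(s-y)\,n(s).\tag{2.1}$$

The balance of growth and burning at one site, and the identity $F(y)-F(y+1)=f\sum_{s>y}sn(s)$, give

$$F(0)=\varepsilon,\qquad fK(y)\le F(y)-F(y+1)\le f.\tag{2.2}$$

Now let $I$ be an interval of $n$ sites, $N$ of which are empty. We consider the function $q^N$ with $0<q<1$ and put $u=1-q$. Growth changes it at the rate $uNq^{N-1}$. The trees in $I$ form $N+1$ strings of lengths $k_i\ge0$, with $\sum_i(k_i+1)=n+1$. Lightning inside $I$ therefore lowers $q^N$ at the rate $fq^N\sum_ik_i(1-q^{k_i})$. Because $1+kq^k\le1+q+\dots+q^k\le1/u$, we have

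$$\sum_ik_i(1-q^{k_i})\ge n+1-\frac{N+1}u.\tag{2.3}$$

Let $\mathcal L_I$ be the part of the generator due to marks in $I$. Then

$$\mathcal L_Iq^N\le(u+f/u)Nq^{N-1}-f(n-1/u)q^N.$$

The first term can be absorbed by letting $q$ vary. Define

$$u_s=\sqrt{(1+f)e^{-2s}-f},\qquad q_s=1-u_s,\qquad0\le s\le\tau/2.\tag{2.4}$$

Then $q_0=0$, $q_{\tau/2}=1$ and $dq_s/ds=u_s+f/u_s$. This gives the basic inequality

$$\mathcal L_Iq_s^N\le\partial_sq_s^N-f(n-1/u_s)\,q_s^N.\tag{2.5}$$

The term with $1/u_s$ is harmless, since

$$\int_0^{\tau/2}\frac{f\,ds}{u_s}=\int_0^1\frac{f\,du}{u^2+f}\le\ln b,\qquad b:=e^{\pi\sqrt f/2}<5.\tag{2.6}$$

Lightning outside $I$ can only lower $q^N$, so (2.5) also holds for $\mathcal L$. We integrate it along the process, with $s$ decreasing at unit speed. For any initial configuration $\beta$ and $0\le s\le s'\le\tau/2$ this yields

$$\big\langle q_s^{N(s'-s)}\big\rangle_\beta\le b\,e^{-fn(s'-s)}\,q_{s'}^{N(0)},\tag{2.7}$$

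where $N(t)$ is the value at time $t$ and $q_0^N=T_I$. Taking $s'=\tau/2$ in a stationary state, we find

$$\langle q_s^N\rangle\le b\,e^{-fn(\tau/2-s)},\qquad K(y)\le b\,e^{-(y+1)/(2\ell)}.\tag{2.8}$$

This proves the upper bound in (1.5).

We note two consequences for later use. From $\varepsilon=F(0)$ and from $P(S_0\ge2m-1)\le2K(m-1)$ one obtains

$$\varepsilon\le A/\tau,\qquad\langle S_0^2\rangle\le A\ell^2.\tag{2.9}$$

The first bound is the stationary case of the upper bound in [5].

## 3. Relation between the correlation functions

In this section we prove (1.4) and its extension to any number of sites. Two sites can both be empty because one fire has burnt them together, or because one of them burnt while the other was still empty. The task is to show that the second mechanism is of higher order at every distance.

Let $I$ be an interval of $n$ sites which does not contain $0$, and set $h(s)=\langle E_0q_s^N\rangle$. A fire never increases $q^N$, and site $0$ burns at rate $fS_0$. Hence

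$$\mathcal L(E_0q^N)\le E_0\,\mathcal L_Iq^N-E_0q^N+fS_0q^N.$$

Averaging and inserting (2.5) gives

$$h'(s)\ge(1+fn-f/u_s)\,h(s)-J(s),\qquad J(s)=f\langle S_0q_s^N\rangle.\tag{3.1}$$

The Cauchy–Schwarz inequality with $q^{2N}\le q^N$, (2.8) and (2.9) shows that $J(s)\le(A/\tau)e^{-fn(\tau/2-s)/2}$. We integrate (3.1) from $s$ to $\tau/2$, where $h=\varepsilon$, and obtain

$$h(s)\le b\varepsilon\,e^{-(1+fn)(\tau/2-s)}+b\int_s^{\tau/2}e^{-(1+fn)(s'-s)}J(s')\,ds'\le\frac A\tau\,e^{-fn(\tau/2-s)/2}.\tag{3.2}$$

This controls the stationary average $\langle E_0(0)T_I(t)\rangle$ for all $t\ge0$. For $t\le\tau/2$, eq. (2.7) bounds it by $be^{-fnt}h(t)$. For $t>\tau/2$, eq. (2.7) applied to the last stretch of time $\tau/2$ bounds it by $\varepsilon be^{-n/(2\ell)}$. In both cases it is at most $(A/\tau)e^{-n/(4\ell)}$. An interval containing $0$ has a subinterval of at least $(n-1)/2$ sites which avoids $0$. Thus, for every interval,

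$$\langle E_0(0)T_I(t)\rangle\le(A/\tau)\,e^{-n/(8\ell)}.$$

Now $S_y$ equals the sum of $T_I$ over all intervals with $y$ as an end point, and there are at most two of each length. Summing and using $f\ell=1/\tau$, we arrive at

$$f\langle E_0(0)S_y(t)\rangle\le A/\tau^2\qquad\text{for all }y\in\mathbb Z,\ t\ge0.\tag{3.3}$$

Consider a set $Y$ of $k\ge2$ sites whose outermost elements are a distance $d$ apart. Growth destroys the event $E_Y=1$ at the rate $k\langle E_Y\rangle$, and fires must create it at the same rate. Fires which burn all of $Y$ contribute $F(d)$. For any other contributing fire there are two consecutive elements of $Y$ of which one burns while the other is already empty. By (3.3), such fires have total rate at most $2(k-1)A/\tau^2$. Therefore

$$0\le\langle E_Y\rangle-\frac{F(d)}k\le\frac A{\tau^2},\tag{3.4}$$

uniformly in $k$ and in the positions of the sites. Since $C(y)=\langle E_0E_y\rangle-\varepsilon^2$ and $\varepsilon\le A/\tau$, the case $k=2$ proves (1.4).

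We add three comments.

1) For $k=2$ the balance equation reads

$$2\langle E_0E_y\rangle=F(y)+f\langle E_0S_y\rangle+f\langle E_yS_0\rangle.$$

Each of the last two terms is at most $F(0)-F(y)$, the rate at which a given one of the two sites burns without the other. With (2.2) this gives

$$\big|C(y)-\varepsilon(\tfrac12-\varepsilon)\big|\le fy/2,\qquad y\ge1.\tag{3.5}$$

The limiting value $\langle E_0E_y\rangle=\varepsilon/2$ goes back to [4]. Since $\varepsilon\asymp1/\tau$ (see [5] or (5.2) below), eq. (3.5) shows that the order of the error in (1.4) cannot be improved.

2) Fix $k\ge1$ and $s\ge0$, and prescribe $k$ empty sites and $s$ trees within a distance $o(\ell)$. Expanding $T=1-E$ in (3.4) shows that this pattern has probability asymptotic to $\varepsilon\,(k-1)!\,s!/(k+s)!$. These are the critical correlation functions of [4,10], now obtained with the thermodynamic limit taken first. Eq. (3.4) continues them to all distances.

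3) The equation of motion for $E_y(t)$ has the loss term $E_y$ and the gain term $fS_y$. Hence (3.3) also gives

$$\langle T_0(0)T_y(t)\rangle-\rho^2=e^{-t}C(y)+O(\tau^{-2}),\tag{3.6}$$

uniformly in $y\ge0$ and $t\ge0$. Slow relaxation can thus appear in this function only at order $\tau^{-2}$.

## 4. Propagation of correlations

In this section we bound the speed at which one part of the chain can influence another. This proves (1.6) and will also control boundary effects in section 5. The initial state is either stationary or an independent state as in statement 3) of the introduction.

We launch a *front* to the right from a site $z$ as follows. At time zero it sits on the first empty site to the right of $z$. Whenever its site receives a growth mark, it jumps to the next empty site on the right. This is a one-dimensional form of Dürre's blur process [12].

The front always sits on an empty site, so no fire crosses it. Its position and the configuration ahead of it are therefore determined by the initial values to the right of $z$ and by the marks which fall on or ahead of the front. We write its position as $z+1+X_t$, so that $X_t$ is the number of sites passed. Fronts moving to the left are defined in the same way and obey the same estimates.

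Fix $0<\delta<\tau/2$. We call an interval *swept* during $[t,t+\delta]$ if each of its sites which is empty at time $t$ receives a growth mark by time $t+\delta$. In appendix A we deduce from (2.5) that, for disjoint intervals $I_1,\dots,I_k$ with $n_1,\dots,n_k$ sites and arbitrary times $t_j\ge0$,

$$P\big(I_j\text{ is swept during }[t_j,t_j+\delta]\text{ for all }j\big)\le\prod_{j=1}^kb\,e^{-\gamma n_j},\qquad\gamma=f(\tau/2-\delta).\tag{4.1}$$

Given $0<\alpha<1/2$, choose $\theta=(1/2-\alpha)/2$ and $\delta=\theta\tau$, so that $\gamma\ell=\alpha+\theta$. Let $B=\lceil\ell\rceil$. Since $\ell\ge1$, we have $\ell\le B\le2\ell$. For $k=\lfloor t/\delta\rfloor+1$ we record the progress of the front in units of $B$:

$$m_0=0,\qquad m_j=\lfloor X_{j\delta}/B\rfloor,\qquad d_j=m_j-m_{j-1},\qquad1\le j\le k.$$

The numbers $d_j$ determine the disjoint, possibly empty, intervals

$$I_j=z+\big((m_{j-1}+1)B,\ m_jB\big].$$

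The front passes $I_j$ during $[(j-1)\delta,j\delta]$. A site is occupied at the moment when it is passed, so $I_j$ is swept during this time. By (4.1), a given sequence $d_1,\dots,d_k$ has probability at most $\prod_jbe^{-\gamma B(d_j-1)}$. Using $X_t\le B(1+\sum_jd_j)$ and summing over all sequences, we obtain

$$\big\langle e^{\alpha X_t/\ell}\big\rangle\le e\Big(\frac{be}{1-e^{-\theta}}\Big)^k\le e^{A_\alpha(1+t/\tau)}.\tag{4.2}$$

In particular $\langle X_\tau\rangle\le A\ell$.

For an independent initial state, the data at an intermediate site can correlate the sites $0$ and $y$ only if the two fronts launched from there reach both of them. Appendix B turns this observation and (4.2) into (1.6). At every finite time, the asymptotic decay length of $C_t$ is therefore at most $2\ell$. This applies in particular to the half-filled random start used in [10].

## 5. Lower bound for the cluster correlations

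This section proves the lower bound in (1.5). We first need an explicit lower bound for $r:=\varepsilon\tau$. We then estimate the cost of filling a long interval during a time $\tau$. Suppressing all lightning in the interval would give the decay length $\ell$. A larger value results because early fires are small enough to heal.

We start from the balance argument of [4] (see also [6]) and retain its error term. Take an interval of $m$ sites and $1\le j\le m$. Growth takes $N$ from $j$ to $j-1$ at the rate $jP(N=j)$. This equals the rate of fires which take $N$ from below $j$ to at least $j$.

Every fire which burns the whole interval is of this kind, and such fires have rate $F(m-1)\ge\varepsilon-fm$. Conversely, a fire which touches the interval either burns its first site or has its left end at one of the other sites. The total rate of these fires is at most $\varepsilon+fm$. Thus

$$\big|jP(N=j)-\varepsilon\big|\le fm.\tag{5.1}$$

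For $m\le\ell$ and $\tau\ge e$ one has $\sum_{j\le m}1/j\le1+\ln\ell\le\tau$. Summing (5.1) over $j$ then gives $K(m-1)\ge1-r-m/\ell$, which is trivially true for $m>\ell$ as well. Inserting this into $\varepsilon=F(0)$ yields

$$r=\frac1\ell\Big(2\sum_{m\ge1}K(m-1)-\rho\Big)\ge(1-r)_+^2-\frac3\ell,$$

where $x_+=\max(x,0)$. Since $0.62^2>0.38$, it follows for small $f$ that

$$r\ge0.38.\tag{5.2}$$

Now let $I$ be an interval of $n$ sites, and put $v_t=1-e^{t-\tau}$ for $0\le t<\tau$. Let $k_x$ be the number of sites of $I$ in the cluster of $x$. The growth term cancels the time derivative of $v_t^N$, so that

$$(\partial_t+\mathcal L)\,v_t^N=-V_t\,v_t^N,\qquad V_t=f\sum_{x\in\mathbb Z}\big(1-v_t^{k_x}\big).$$

We introduce a modified process, started from the same stationary state, and denote its averages by $\langle\cdot\rangle^*$. Growth marks in $I$ now have rate $1/v_t$, and lightning at $x$ has rate $fv_t^{k_x}$. Each rate has been multiplied by the factor by which the transition changes $v_t^N$. The Feynman–Kac formula therefore gives

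$$\langle v_t^N\rangle=\Big\langle v_0^{N(0)}\exp\Big(-\int_0^tV_{t'}\,dt'\Big)\Big\rangle^*,\qquad t<\tau.\tag{5.3}$$

To justify this on the infinite chain, condition on the initial configuration and on the growth marks outside $I$. Then $I$ is enclosed by two sites which stay empty up to time $\tau$, and (5.3) is an identity for a finite Markov chain.

We apply Jensen's inequality and let $t\to\tau$. Since $v_0=1/(1+f)$, the result is

$$\ln K(n-1)\ge-\varepsilon fn-\int_0^\tau\langle V_t\rangle^*\,dt.\tag{5.4}$$

The first term equals $-(\varepsilon/\tau)\,n/\ell$ and will be negligible.

Consider first the sites $x\notin I$ in $V_t$. Launch two fronts outwards from the ends of $I$. On and ahead of these fronts one has $k_x=0$, so the rates there are unmodified. The fronts thus have the same law as in the original process, and only sites which they have passed contribute to $V_t$. By (4.2), their contribution to the integral in (5.4) is at most $f\tau\cdot A\ell=A$.

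For $x\in I$ we need a lower bound on $\langle v_t^{k_x}\rangle^*$. Call an initially empty site of $I$ a survivor if it has received no growth mark up to time $t$. In the modified process this happens independently for different sites, with probability

$$\pi=\exp\Big(-\int_0^t\frac{dt'}{v_{t'}}\Big)=e^{-t}\,\frac{v_t}{v_0}.$$

Let $t=\sigma\tau$ with $0.005\le\sigma\le0.495$, and choose $m=\lfloor e^{\tau-t}/\tau\rfloor$. Uniformly in $\sigma$, as $f\to0$,

$$v_t^{2m}\ge1-\frac2\tau,\qquad\frac m\ell\le2e^{-t}\to0,\qquad\frac{\ln(m\pi)}\tau\to1-2\sigma.\tag{5.5}$$

Let $G_m$ be the probability that $m$ given consecutive sites of $I$ contain no survivor. From (5.1),

$$1-G_m=\big(\varepsilon+O(fm)\big)\sum_{j=1}^m\frac{1-(1-\pi)^j}j.$$

Splitting the sum at $j=1/\pi$ shows that it equals $\ln(m\pi)+O(1)$. By (5.5) and the boundedness of $r$, we get $1-G_m=r(1-2\sigma)+o(1)$. The same holds for $1-G_{2m}$.

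Suppose that $[x-m,x-1]$ and $[x,x+m-1]$ both lie in $I$. Each of them contains a survivor with joint probability $1-2G_m+G_{2m}$, and in that case $k_x\le2m$. Hence

$$\langle v_t^{k_x}\rangle^*\ge v_t^{2m}\,(1-2G_m+G_{2m})=r(1-2\sigma)+o(1).\tag{5.6}$$

At most $2m\le4\ell$ sites of $I$ are not covered by this argument, and they contribute at most $4$ to the integral in (5.4). For the remaining values of $\sigma$ we only use $1-v_t^{k_x}\le1$. The integral of $1-2\sigma$ over the chosen range is $0.245$. Altogether,

$$\ln K(n-1)\ge-A-\big(1-0.245\,r+o(1)\big)\,\frac n\ell,\tag{5.7}$$

where $o(1)$ is independent of $n$ and of the stationary state. By (5.2) we have $1-0.245\,r<0.907<1/1.1$. This completes the proof of (1.5).

## 6. Critical exponents

We now derive (1.7) and compare it with the simulations of [10]. Inserting (1.5) into (1.3) and (1.4) gives, for small $f$ and all $y\ge1$,

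$$c\,(1+x)\,e^{-x/1.1}-\frac A\tau\ \le\ \tau C(y)\ \le\ A\,(1+x)\,e^{-x/2}+\frac A\tau,\qquad x=\frac y\ell.\tag{6.1}$$

Take any sequence $f\to0$ and any choice of stationary states. The functions $x\mapsto K(\lfloor x\ell\rfloor)$ are decreasing and bounded by $be^{-x/2}$. By Helly's theorem, a subsequence converges almost everywhere to a decreasing function $\Psi$. Then $\frac12\tau F(\lfloor x\ell\rfloor)$ converges almost everywhere to

$$\Phi(x)=\frac x2\,\Psi(x)+\int_x^\infty\Psi(x')\,dx'.\tag{6.2}$$

By (2.2), $\tau F$ changes by at most $1/\ell$ per lattice step, and it is uniformly small for large $x$. So $\Phi$ can be taken continuous, and the convergence is uniform. Together with (1.4) this gives

$$\sup_{y\ge1}\big|\tau C(y)-\Phi(y/\ell)\big|\to0.\tag{6.3}$$

Eqs. (1.5) and (2.2) show that $\Phi$ is positive and strictly decreasing. Moreover, (6.2) implies that $\Phi$ and $\Psi$ have the same exponential decay rate:

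$$\limsup_{x\to\infty}\frac{\ln\Phi(x)}x=\limsup_{x\to\infty}\frac{\ln\Psi(x)}x=-\kappa,\qquad1.1\le\frac1\kappa\le2.\tag{6.4}$$

In every scaling limit the two correlation functions therefore share the single length $\ell/\kappa$.

In [10], $a$ and $\xi$ were obtained by linear regression of $\ln C(y)$ over a range $1\le y\le y_{\max}$ of a few correlation lengths. To make this precise, fix any $0<\vartheta<1$ and let $y_{\max}$ be the last distance before $C(y)$ first falls below $\vartheta C(1)$.

Along a subsequence as above, (6.3) shows that $y_{\max}/\ell$ tends to the unique solution $x_\vartheta$ of $\Phi(x)=\vartheta\Phi(0)$. The regression line of $\ln(\tau C)$ against $y/\ell$ then tends to that of $\ln\Phi$ on $[0,x_\vartheta]$. This line has a finite intercept and a finite, strictly negative slope, because $\Phi$ is positive and strictly decreasing. Hence $\xi/\ell$ and $a\tau$ have finite positive limits.

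Every sequence contains such a subsequence. For small $f$, both $\xi/\ell$ and $a\tau$ therefore lie between positive constants depending only on $\vartheta$. This proves (1.7), and hence

$$\nu_T=1,\qquad\mu=0.\tag{6.5}$$

Again a few comments are in order.

1) The value $5/6$ cannot be recovered by fitting only at larger distances. Suppose that $|C(y)|\le f^{-k}e^{-y/\xi'}$ for all $y$ and some fixed $k$. At $y=\lceil\ell\rceil$, eq. (6.1) then forces $\xi'\ge c_k\ell/\tau$, which again diverges with exponent $1$.

2) At fixed $f$, define $\xi_c$ by $1/\xi_c=-\limsup_y y^{-1}\ln K(y)$. Then (1.5) gives $1.1\,\ell\le\xi_c\le2\ell$ for small $f$. All limit points of $f\xi_c\ln\xi_c$ thus lie in $[1.1,2]$, so the value $0.95\pm0.06$ of [10] is not yet the asymptotic one.

3) The measured exponents have a simple explanation, which we offer only as a comparison. The simulations of $C$ covered $2\cdot10^{-5}\le f\le2\cdot10^{-2}$. Between these end points, $\ell$ has the doubly logarithmic slope $0.85$. The solution of $f\xi_c\ln\xi_c=0.95$, the relation found for $K$ in [10], has the slope $0.84$. So the reported $\nu_T$ is close to what a single length would produce. Similarly, $1/\tau$ mimics the power $f^{0.15}$ in this range, and the factor $\frac12-\varepsilon$ in (3.5) lowers this apparent exponent.

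## 7. Discussion

We have shown that the critical behaviour of the tree correlation function in one dimension is fixed by the clusters. To leading order, several sites are empty together only because they were burnt by the same fire. The common decay length is determined within a factor of less than two. The non-integral exponents $\nu_T$ and $\mu$ of [10] are replaced by $1$ and $0$, with explicit logarithmic factors.

Some questions remain open. The term of order $\tau^{-2}$ in $C(y)$ contains the correlations between different fires, and we have only bounded it. For this reason (6.1) is informative up to distances of order $\ell\ln\tau$. The bound (1.6) has no such restriction, but its prefactor grows with time. Exponential decay of the stationary $C(y)$ for $y\to\infty$ at fixed small $f$ would require a mixing estimate which we do not have. We also do not show that $\Phi$ and $\kappa$ are independent of the subsequence, and we do not determine the complex gap studied in [10].

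Our arguments use that one empty site stops a fire, and that a fire which burns two sites burns everything between them. Neither is true in two dimensions. The results therefore do not decide whether the two lengths reported there [11] are distinct, although they remove the one-dimensional precedent.

## Appendix A. Sweeping of several intervals

Here we prove (4.1). Let $N_j(t)$ be the number of empty sites in $I_j$. For $t\ge t_j$, let $N_j'(t)$ count the sites of $I_j$ which were empty at time $t_j$ and have received no growth mark since. With $s=t_j+\delta-t$, define

$$\Gamma_j(s)=\exp\Big(f\int_s^{\tau/2}(n_j-1/u_{s'})\,ds'\Big)$$

and

$$M_j(t)=\begin{cases}1,&s\ge\tau/2,\\[2pt] \Gamma_j(s)\,q_s^{N_j(t)},&\delta<s<\tau/2,\\[2pt] \Gamma_j(\delta)\,(1-e^{-s})^{N_j'(t)},&0\le s\le\delta.\end{cases}\tag{A.1}$$

For $s<0$ we keep $M_j$ constant.

Consider the drift of $M_j$ due to its explicit time dependence and to the marks in $I_j$. In the second regime it is non-positive by (2.5), and in the third it vanishes. At $s=\delta$ the process cannot jump upwards, because $u_\delta\le e^{-\delta}$.

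A growth mark in $I_j$ changes only $M_j$, and a lightning mark increases none of the factors. Lightning in $I_j$ thus lowers the product $\prod_iM_i$ at least as much as it would through $M_j$ alone. It follows that this product is a bounded supermartingale.

The final value of $M_j$ is $\Gamma_j(\delta)\ge b^{-1}e^{\gamma n_j}$ if $I_j$ is swept, and zero otherwise. It therefore suffices to show that the product initially has mean at most one.

In the stationary case we start the process at time $-\tau/2$, where all factors equal one. In the independent case the variables $M_j(0)$ are independent. Those which differ from one have $s=t_j+\delta<\tau/2$ and satisfy

$$\langle M_j(0)\rangle\le e^{fn_j(\tau/2-s)}\big(1-\tfrac12\sqrt f\,u_s\big)^{n_j}\le1.$$

The last step uses $u_s\ge2\sqrt f\,(\tau/2-s)$, which follows from $-du_s/ds=u_s+f/u_s\ge2\sqrt f$. This proves (4.1).

## Appendix B. A covariance estimate

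In this appendix we derive (1.6) from (4.2). Put $\phi=T_0(t)$ and $\psi=T_y(t)$. By (4.2), the probability that a front passes at least $j$ sites by time $t$ is at most

$$w(j)=\exp\big(A_\alpha(1+t/\tau)-\alpha j/\ell\big).$$

Choose integers $0=z_0<z_1<\dots<z_m=y$ with gaps at most $B$ and $m\le y/\ell+1$, and set $z_{-1}=-1$. For $0\le i<m$, let $\mathcal G_i$ be the $\sigma$-field generated by the initial values and marks at the sites $x\le z_i$. Let $\mathcal G_{-1}$ be trivial and let $\mathcal G_m$ contain all the data. Writing $D_i\phi=\langle\phi\,|\,\mathcal G_i\rangle-\langle\phi\,|\,\mathcal G_{i-1}\rangle$, orthogonality of martingale increments gives

$$C_t(y)=\sum_{i=0}^m\langle D_i\phi\;D_i\psi\rangle.\tag{B.1}$$

For $i\ge1$, the front launched to the left from $z_{i-1}+1$ is $\mathcal G_{i-1}$-measurable. Unless it has passed the site $0$, the value of $\phi$ is determined by $\mathcal G_{i-1}$, so that $D_i\phi=0$. Hence

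$$\langle|D_i\phi|\rangle\le w(z_{i-1}+1),$$

and this is trivially true for $i=0$.

For $i<m$, the front launched to the right from $z_i$ depends only on data which are independent of $\mathcal G_i$. So does $\psi$, on the event that this front has not passed $y$. The two conditional averages in $D_i\psi$ therefore lie in one deterministic interval of length $w(y-z_i)$. Thus

$$|D_i\psi|\le w(y-z_i),$$

and this is trivially true for $i=m$.

Since $(z_{i-1}+1)+(y-z_i)\ge y-B$, eq. (B.1) yields

$$|C_t(y)|\le(y/\ell+2)\,\exp\big(2A_\alpha(1+t/\tau)-\alpha(y-B)/\ell\big).$$

Applying this with a slightly larger $\alpha<1/2$ absorbs the linear prefactor and proves (1.6).
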